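\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Or}{\varepsilon}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Poincar\'e duality resolutions]{Hodge decompositions and Poincar\'e duality resolutions of Gorenstein ideals}
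\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Gorenstein ideal of a noetherian local ring has a finite free resolution that is an associative, commutative DG algebra with divided powers and satisfies Poincar\'e duality on chain level. This was known in codimension at most four.
We deduce that the minimal resolution is a cyclic $A_\infty$-algebra, which was known for odd codimension in characteristic zero.
Over an algebraically closed field of characteristic $\neq2$, we determine which positive-dimensional subcanonical subschemes of projective space have such a resolution by vector bundles. This extends theorems of Serre and Walter from codimensions two and three to all codimensions.
The method is H\'ajek's extension of Hodge type, carried over from cochain algebras over a field to resolutions over a scheme.
\end{abstract}
\maketitle
\tableofcontents

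\section{Introduction}

An ideal $I$ of a noetherian local ring $S$ is \emph{Gorenstein of grade $c$} if $R=S/I$ has finite projective dimension, $\Ext^i_S(R,S)=0$ for $i\neq c$, and $\Ext^c_S(R,S)\simeq R$.
For regular $S$ this says that $R$ is a Gorenstein ring of codimension $c$.
A \emph{Poincar\'e duality resolution} (\emph{PD resolution}) of $R$ is a finite free resolution
\[
0\to D_c\to D_{c-1}\to\dotsb\to D_1\to D_0=S
\]
with the structure of an associative, strictly graded commutative DG algebra with divided powers, such that $D_c$ has rank one and all products $D_i\otimes D_{c-i}\to D_c$ are perfect pairings.
The basic example is the Koszul complex of a regular sequence.
For a closed subscheme $Z$ of a scheme $X$ we use the same definition with vector bundles in place of free modules, so that $D_0=\OO_X$ and $D_c$ is a line bundle.

The following is known.
\begin{enumerate}
\item[(L)] \emph{Local results.} Buchsbaum \& Eisenbud \cite{BE} put a commutative, homotopy associative product with perfect pairings on the minimal resolution $F$ of $R$, and conjectured that it can be chosen associative. This is true for $c\le3$ by \cite{BE} and for $c=4$ by Kustin \& Miller \cite{KM} and Kustin \cite{K1}. Kustin \cite{K2} later treated self-dual resolutions of length four over any noetherian ring. For $c=5$ it is false, by an example of Srinivasan~\cite{Sr}.
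\item[(C)] \emph{Cyclic structures.} Briggs, Cameron, Letz \& Pollitz \cite{BCLP} showed that $F$ is a cyclic $A_\infty$-algebra if $c$ is odd and $S$ contains a field of characteristic zero. Even $c$, and positive or mixed characteristic, were left open.
\item[(G)] \emph{Global results.} By Serre's construction, a subcanonical subscheme of codimension two in $\PP^n$, $n\ge3$, is resolved by the Koszul complex of a rank two bundle (see \cite{OSS}). In codimension three, Walter \cite{Wa} answered a question of Okonek \cite{Ok} by showing that a Pfaffian resolution exists exactly when a parity condition holds. Eisenbud, Popescu \& Walter \cite{EPW1,EPW2} treated other ambient schemes and gave examples where the condition fails.
\end{enumerate}
Thus for $c\ge5$ the minimal resolution has duality but may lack associativity, while a truncated Tate resolution has associativity but in general lacks duality.
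The problem that remains of the Buchsbaum--Eisenbud conjecture for Gorenstein ideals is whether both can be had in one resolution, necessarily not always minimal.
To our knowledge this was open for every $c\geq5$.

An analogous problem for cochain algebras over a field was solved by Lambrechts \& Stanley \cite{LS}. They enlarge an oriented algebra until the \emph{degenerate ideal} of its pairing is acyclic, and then divide by this ideal.
Fiorenza, Kawai, L\^e \& Schwachh\"ofer \cite{FKLS} noticed that a Hodge decomposition forces the degenerate ideal to be acyclic.
H\'ajek \cite{Ha} built on this with his \emph{extension of Hodge type}: one tensors with an acyclic algebra, keeps the tensor product differential, and extends the orientation so that the new generators pair with the old ones in a prescribed way (see also \cite{Ha2} for the middle degree).
That idea is the basis of this paper.

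Over a ring there is a new difficulty. The rank of the pairing may jump, and then the quotient is useless (Example~\ref{Ex:Jump}).
We therefore prescribe the new pairings so as to make the rank constant.
For resolutions, acyclicity of the degenerate ideal then comes for free (Lemma~\ref{Lem:Quotient}).
Our acyclic algebras have square zero, so no assumption on the characteristic is needed to build them. Divided powers supply the Hodge decomposition in the middle degree when $2$ is not invertible.

The next two theorems are proved in Propositions~\ref{Prop:Local} and~\ref{Prop:Cyclic}.

\begin{theorem}[Local case]\label{Thm:1}
If $I$ is a Gorenstein ideal of a noetherian local ring $S$, then $S/I$ has a PD resolution.
If instead $S$ is a positively graded noetherian algebra over a field and $I$ is homogeneous, then there is a homogeneous PD resolution.
\end{theorem}

\begin{theorem}[Minimal resolution]\label{Thm:2}
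In the situation of Theorem~\ref{Thm:1}, the minimal resolution $F$ of $S/I$ carries a strictly unital $A_\infty$-structure $(m_r)_{r\ge1}$, with $m_1$ the differential and $m_2$ graded commutative, that is cyclic for the perfect pairings $m_2\colon F_i\otimes F_{c-i}\to F_c$.
In particular, $m_r$ has no component in $F_c$ for $r\ge3$.
\end{theorem}

Globally there are obstructions. The next two theorems, proved in Propositions~\ref{Prop:Even} and~\ref{Prop:Projective}, show that the ones known from (G) are the only ones in the cases considered.

\begin{theorem}[Even codimension]\label{Thm:3}
Let $X$ be projective over a noetherian ring, let $L$ be a line bundle on $X$, and let $c\ge2$ be even.
Let $Z\subset X$ be a closed subscheme such that $\OO_Z$ has locally finite projective dimension and $\sExt^i(\OO_Z,L)=0$ for $i\ne c$.
Suppose that $\eta\in\Ext^c(\OO_Z,L)$ induces an isomorphism $\OO_Z\simeq\sExt^c(\OO_Z,L)$.
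Then $\OO_Z$ has a PD resolution with $D_c=L$ and class $\eta$ if and only if the image of $\eta$ in $\Hh^c(X,L)$ is zero.
In particular, it always has one if $X$ is affine.
\end{theorem}

\begin{theorem}[Projective space]\label{Thm:4}
Let $\K$ be an algebraically closed field of characteristic $\ne2$.
Let $Z\subset\PP^n_\K$ be a locally Gorenstein subscheme of pure codimension $c$ with $2\le c<n$ and $\omega_Z\simeq\OO_Z(\ell)$.
Then $\OO_Z$ has a PD resolution, except in the following case, in which it has none:
\begin{equation}\label{Eq:Parity}
c\text{ and }n\text{ are odd},\quad \ell\text{ is even},\quad\text{and}\quad\chi(\OO_Z(\ell/2))\text{ is odd}.
\tag{$\ast$}
\end{equation}
\end{theorem}

For $c=2$ a PD resolution is the Koszul complex of a rank two bundle. For $c=3$ it is a complex $0\to L\to E^\vee\otimes L\to E\to\OO_X$ with alternating middle map, as in Walter's theorem.
For $c\le4$ the results in (L) are stronger than Theorem~\ref{Thm:1}, because they keep the given resolution. We make no claim about the ranks of our $D_i$.

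\section{Elementary notions}

All schemes are noetherian. A \emph{bundle} is a locally free sheaf of finite rank, and a \emph{subbundle} is a subsheaf whose quotient is a bundle.
A map of bundles has \emph{constant rank} if its cokernel is a bundle.
Its kernel and image are then subbundles whose formation commutes with passing to fibres, and its transpose has constant rank.
A map that is injective on all fibres has constant rank, and we call it an \emph{embedding}.

Differentials $\partial$ have degree $-1$, and $|a|$ is the degree of $a$.
A bounded acyclic complex of bundles is locally contractible. Hence its cycles are subbundles, and its dual and its tensor product with any complex are acyclic.

\begin{convention}
We fix a line bundle $L$ on $X$ and an integer $c\ge2$, and we set $k\coloneqq\lfloor c/2\rfloor$.
For a bounded complex of bundles $P$ we write $P^\sharp\coloneqq\sHom(P,L[c])$, so that $P^\sharp_i=\sHom(P_{c-i},L)$.
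Over a graded ring, $L$ is a twist of the ring, and all modules and maps are graded.
\end{convention}

For $c\le1$, Theorems~\ref{Thm:1} and~\ref{Thm:2} are settled by the Koszul complex.

A \emph{DG$\,\Gamma$-algebra} is a non-negatively graded DG algebra that is graded commutative, in which odd elements square to zero, and which has divided powers $\gamma_j$ on elements of positive even degree, with $\partial\gamma_j(a)=\gamma_{j-1}(a)\,\partial a$ (see \cite{GL} and \cite[\S6]{Av}).
An \emph{algebra resolution} of $\OO_Z$ is a bounded DG$\,\Gamma$-algebra $A$ of bundles with $A_0=\OO_X$, $\Hh_0(A)=\OO_Z$, and $\Hh_i(A)=0$ for $i>0$.

We recall \emph{Tate's construction} \cite{Ta}.
Let $B$ be a DG$\,\Gamma$-algebra and $V\to B_i$ a map from a bundle to the cycles.
One adjoins $V$ in degree $i+1$ by tensoring $B$ with the exterior algebra of $V$ (for even $i$) or its divided power algebra (for odd $i$).
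The construction is natural in $V$, so it makes sense on a scheme. It contains $B$ as a degreewise direct summand and does not change homology below degree~$i$.
Suppose that every coherent sheaf is a quotient of a bundle. Starting from any $B$ with $B_0=\OO_X$ and $\Hh_0(B)=\OO_Z$, or from $\OO_X$ itself, one then obtains a resolution $A$ of $\OO_Z$ by killing homology degree by degree.

If $\OO_Z$ has local projective dimension at most $N$, where $N\geq1$, then $A_N/\partial A_{N+1}$ is a bundle.
The ideal $\partial A_{N+1}\oplus A_{>N}$ is acyclic, and it is closed under divided powers for degree reasons.
The quotient is an algebra resolution, which we call the \emph{truncation} of $A$ in degree $N$.

\section{Pairings and Hodge decompositions}

A \emph{pairing} on a bounded complex of bundles $P$ is a graded symmetric chain map $\la-,-\ra\colon P\otimes P\to L[c]$.
Its adjoint is a chain map $\varphi\colon P\to P^\sharp$, and $\varphi_{c-i}$ is up to sign the transpose of $\varphi_i$.
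The pairing is \emph{perfect} if $\varphi$ is an isomorphism.

\begin{definition}
An \emph{orientation} of an algebra resolution $A$ is a map $\Or\colon A_c\to L$ with $\Or\partial=0$ such that the pairing $\la a,b\ra\coloneqq\Or(ab)$ has a quasi-isomorphism $\varphi$ as its adjoint.
The \emph{degenerate ideal} is $A_{\deg}\coloneqq\ker\varphi$, and the \emph{nondegenerate quotient} is $\QQ(A)\coloneqq A/A_{\deg}$.
\end{definition}

Since $\la ab,a'\ra=\la a,ba'\ra$, the subcomplex $A_{\deg}$ is indeed an ideal.
We have $\varphi(1)=\Or$. Hence, if $\sExt^i(\OO_Z,L)=0$ for $i\neq c$, then $\Or$ is an orientation exactly when its class induces an isomorphism $\OO_Z\simeq\sExt^c(\OO_Z,L)$.

\begin{lemma}\label{Lem:Quotient}
Let $(A,\Or)$ be an oriented algebra resolution such that $\varphi_i$ is an embedding for all $i<k$.
If $c$ is odd, assume in addition that $\varphi_k$ is an embedding, or that $\varphi_k$ has constant rank and $2$ is invertible.
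Then $\QQ(A)$ is a PD resolution, and $\Or$ identifies $\QQ(A)_c$ with $L$.
\end{lemma}

\begin{proof}
Put $N\coloneqq\ker\varphi$, $D\coloneqq A/N$, and $M\coloneqq\coker\varphi$.
By assumption, $N$ lives in degrees $\ge k$.
By transposition, $\varphi_i$ is surjective for $i>c-k$, so $M$ lives in degrees $\le c-k\le k+1$.

The composite $A\to D\to A^\sharp$ is a quasi-isomorphism. The long exact sequences therefore break into
\begin{gather*}
0\to\Hh_i(A)\to\Hh_i(D)\to\Hh_{i-1}(N)\to0,\\
0\to\Hh_{i+1}(M)\to\Hh_i(D)\to\Hh_i(A^\sharp)\to0,
\end{gather*}
and give $\Hh_{i-1}(N)\simeq\Hh_{i+1}(M)$.
The left side vanishes for $i\le k$ and the right side for $i>k$.
So $N$ and $M$ are acyclic, and $D$ resolves $\OO_Z$.

The sheaves $M_i$ with $i<k$ are bundles.
If $c$ is odd, then $M_k$ is a bundle by assumption, and $M_{k+1}$ is one by transposition.
If $c$ is even, then $M$ is a bounded acyclic complex in which all terms except possibly the top term $M_k$ are bundles, so $M_k$ is a bundle as well.
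Thus $\varphi$ has constant rank in every degree.
It follows that $D$ consists of bundles and that $D\to A^\sharp$ is an embedding.
This map factors through $D^\sharp$, so each $D_i\to\sHom(D_{c-i},L)$ is an embedding. Exchanging $i$ and $c-i$ shows that the ranks agree, so the pairing on $D$ is perfect.
As $k\ge1$, we have $D_0=\OO_X$, and hence $D_c\simeq L$.

It remains to show that $\gamma_j(z)\in N$ for $z\in N$ of even degree and $j\ge2$.
The degree of $\gamma_j(z)$ exceeds $c$, in which case there is nothing to prove, unless $|z|=k$ and $j=2$.
If $c$ is odd, then $N_k=0$ or $\gamma_2(z)=\frac12z^2\in N$.
If $c$ is even, then $\partial z\in N_{k-1}=0$. So $\gamma_2(z)$ is a cycle of degree $c$, hence locally a boundary, and it lies in $\ker\Or=N_c$.
\end{proof}

The next lemma is a version over a ring of the Hodge twist of \cite[\S4]{Ha}.
It needs no assumption on $2$, in contrast with the counterexample in \cite[\S6]{Ha}.

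\begin{lemma}\label{Lem:Hodge}
Let $S$ be as in Theorem~\ref{Thm:1}, and let $D$ be a PD resolution of $S/I$.
Then there is a \emph{Hodge decomposition} $D=F\oplus C\oplus\partial C$, where $F$ is a subcomplex and a minimal resolution, $\partial$ is injective on $C$, and $C\perp F\oplus C$.
\end{lemma}

\begin{proof}
Write $D$ as the direct sum of a minimal resolution $F$ and a split exact complex.
The restricted pairing gives a quasi-isomorphism $F\to F^\sharp$ of minimal complexes, so it is perfect.
Hence $D=F\oplus F^\perp$, where $F^\perp$ is split exact and has a perfect pairing.
Let $B$ be the module of boundaries of $F^\perp$, and let $C'$ be a complement of $B$ in $F^\perp$.
An element of $F^\perp$ is orthogonal to $B$ exactly when it is a cycle, that is, when it lies in $B$. So $B$ and $C'$ are perfectly paired.

Choose a homogeneous basis $u_1,\dots,u_m$ of $C'$, and define a bilinear form $\beta$ on $C'$ by $\beta(u_i,u_j)=\la u_i,u_j\ra$ for $i<j$ and $\beta(u_i,u_j)=0$ for $i>j$.
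Put $\beta(u_i,u_i)=\Or(\gamma_2(u_i))$ if $|u_i|=c/2$ is even, and $\beta(u_i,u_i)=0$ otherwise.
Since $u^2=2\gamma_2(u)$ for even $u$ and $u^2=0$ for odd $u$, we get
\[
\beta(u,v)+(-1)^{|u||v|}\beta(v,u)=\la u,v\ra .
\]
Define $\mu\colon C'\to B$ by $\la\mu(u),v\ra=-\beta(u,v)$.
As $B\perp B$, the displayed identity says that $\la u+\mu(u),v+\mu(v)\ra=0$.
Take $C$ to be the graph of $\mu$.
\end{proof}

\section{Extension by acyclic generators}

Let $(A,\Or)$ be an oriented algebra resolution.
An \emph{extension datum} is a chain map $\tau\colon A\to T$, where $T$ is a bounded acyclic complex of bundles in degrees $\le c-k$.
Then $W\coloneqq T^\sharp$ is acyclic and lives in degrees $\ge k$.

We regard $\OO_X\oplus W$ as a DG$\,\Gamma$-algebra with $W\cdot W=0$ and $\gamma_j(W)=0$ for $j\ge2$. It is the quotient of the free DG$\,\Gamma$-algebra on $W$ by the words of length at least two.
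Set
\[
A[\tau]\coloneqq A\otimes(\OO_X\oplus W)=A\oplus(A\otimes W),
\]
with the tensor product differential.
Extend $\Or$ to $A\otimes W$ by the chain map
\[
A\otimes W\xrightarrow{\ \tau\otimes\id\ }T\otimes T^\sharp\longrightarrow L[c].
\]
We write $\hat\varphi$ for the adjoint of the resulting pairing.

\begin{lemma}\label{Lem:Extension}
The algebra $\hat A\coloneqq A[\tau]$ is an oriented algebra resolution of $\OO_Z$.
Its pairing extends that of $A$ and satisfies
\[
\la a,w\ra=\pm w(\tau(a))\quad\text{and}\quad\la A\otimes W,A\otimes W\ra=0
\]
for $a\in A$ and $w\in W$.
We have $\hat A_i=A_i$ for $i<k$, and
\[
\hat A_k=A_k\oplus W_k,\qquad\hat A_{k+1}=A_{k+1}\oplus W_{k+1}\oplus(A_1\otimes W_k).
\]
If $i<k$ and $\varphi_i$ is an embedding, then so is $\hat\varphi_i$.
\end{lemma}

\begin{proof}
The complex $A\otimes W$ is acyclic, so $A\to\hat A$ and $\hat A^\sharp\to A^\sharp$ are quasi-isomorphisms.
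Their composite with $\hat\varphi$ is $\varphi$. This shows that $\hat\varphi$ is a quasi-isomorphism, and it also gives the last claim.
The rest is read off from the definition.
\end{proof}

\begin{proposition}\label{Prop:Low}
Every oriented algebra resolution $A$ has an extension $A[\tau]$ for which $\hat\varphi_i$ is an embedding for all $i<k$.
If $c$ is even, then $\QQ(A[\tau])$ is a PD resolution.
\end{proposition}

\begin{proof}
For $0\le i<k$ let $T^{(i)}$ be the complex $\id\colon A_i\to A_i$ in degrees $i+1$ and $i$.
The maps $\partial\colon A_{i+1}\to A_i$ and $\id\colon A_i\to A_i$ form a chain map $A\to T^{(i)}$.
Together these give an extension datum $\tau\colon A\to T\coloneqq\bigoplus_{i<k}T^{(i)}$, and $\tau_i$ is split injective for $i<k$.
For such $i$, the composite of $\hat\varphi_i$ with the restriction to $W_{c-i}$ is $\pm\tau_i$. So $\hat\varphi_i$ is an embedding.
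The last claim follows from Lemma~\ref{Lem:Quotient}.
\end{proof}

For odd $c$ we must also control $\varphi_k$. This requires new generators in degree $k$ itself, and it is not always possible (Example~\ref{Ex:Odd}).

\begin{proposition}\label{Prop:Middle}
Let $c=2k+1$, and let $A$ be an oriented algebra resolution.
Let $P\subset A$ be a subcomplex of subbundles with $A/P$ acyclic, and let $\varphi^P$ be the adjoint of the restricted pairing.
Suppose that
\[
(\partial,\varphi^P_k)\colon P_k\to P_{k-1}\oplus P_k^\sharp
\]
is an embedding, or that it has constant rank and $2$ is invertible.
Then $\OO_Z$ has a PD resolution.
\end{proposition}

\begin{proof}
The extension of Proposition~\ref{Prop:Low} preserves the hypotheses on $P$. So we may assume that $\varphi_i$ is an embedding for $i<k$.

Put $E\coloneqq A/P$. Let $T$ be the quotient of $E$ with
\[
T_i=E_i\ \ (i\le k),\qquad T_{k+1}=E_{k+1}/\partial E_{k+2},\qquad T_i=0\ \ (i>k+1).
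\]
It is an acyclic complex of bundles, so the projection $\tau\colon A\to T$ is an extension datum.
Note that $\partial$ is injective on $T_{k+1}$, and that $\tau_{k+1}$ is surjective with kernel $P_{k+1}+\partial A_{k+2}$.
We compute the kernel of $\hat\varphi_k$ for $\hat A\coloneqq A[\tau]$.

Let $K\subset P_k$ be the kernel of $(\partial,\varphi_k^P)$, which is a subbundle.
A local section $z$ of $K$ is orthogonal to $P_{k+1}$. It is orthogonal to $\partial A_{k+2}$ because $\partial z=0$.
Hence there is a unique $w(z)\in W_k=\sHom(T_{k+1},L)$ such that $z+w(z)$ is orthogonal to $A_{k+1}$.
The sections $z+w(z)$ form a subbundle $K'\subset\hat A_k$.

We claim that $\hat\varphi_k(K')=0$.
Since $\tau(z)=0$, we have $K'\perp W_{k+1}$.
For $a\in A_1$ and $w\in W_k$ we have
\[
\la z+w(z),aw\ra=\pm w(\tau(az)).
\]
Now $\partial(az)=(\partial a)z$ lies in $P_k$, because $\partial a\in\OO_X$.
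Thus $\partial\tau(az)=0$, and so $\tau(az)=0$. This proves the claim.

Conversely, pass to the fibres at a point of $X$, and let $a+w\in A_k\oplus W_k$ be in the kernel of $\hat\varphi_k$.
Pairing with $W_{k+1}$ gives $\tau(a)=0$, so $a\in P_k$.
The element $w$ is orthogonal to $P_{k+1}+\partial A_{k+2}$, and therefore so is $a$.
This gives $\varphi_k^P(a)=0$ and $\varphi_{k-1}(\partial a)=0$. Since $\varphi_{k-1}$ is an embedding, $\partial a=0$.
So $a$ lies in the fibre of $K$. Pairing with $A_{k+1}$ then gives $w=w(a)$.

Therefore $\hat\varphi_k$ induces an embedding of $\hat A_k/K'$.
It has constant rank, and it is an embedding if $K=0$.
Lemmas~\ref{Lem:Extension} and~\ref{Lem:Quotient} show that $\QQ(\hat A)$ is a PD resolution.
\end{proof}

\section{Poincar\'e duality resolutions}

We begin with the local and graded case.

\begin{proposition}\label{Prop:Local}
Let $S$ and $I$ be as in Theorem~\ref{Thm:1}. Then $S/I$ has a PD resolution.
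\end{proposition}

\begin{proof}
Let $A$ be a truncated Tate resolution. A cocycle representing a generator of $\Ext^c_S(S/I,S)$ is an orientation.
For even $c$, apply Proposition~\ref{Prop:Low}.
For odd $c$, write $A$ as the direct sum of a minimal resolution $F$ and a split exact complex.
The map $\varphi^F\colon F\to F^\sharp$ is a quasi-isomorphism of minimal complexes, hence an isomorphism.
So Proposition~\ref{Prop:Middle} applies with $P=F$.
Finitely generated projective modules over $S$ are free, and every step respects an internal grading.
\end{proof}

We describe $A_\infty$-structures on $F$ by operations $b_r\colon(sF)^{\otimes r}\to sF$ of degree $-1$ on the suspension, with $b_1(sx)=-s\partial x$.
Put $\omega(sx,sy)\coloneqq(-1)^{|x|}\la x,y\ra$.
The structure is \emph{cyclic} if every form $\omega(b_r(v_1,\dots,v_r),v_{r+1})$ is invariant under cyclic permutations of its arguments, with Koszul signs.
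It is known that homotopy transfer along a Hodge decomposition preserves cyclicity (see \cite{Ka,CL}). We repeat the argument, because we need it over an arbitrary ring.

\begin{proposition}\label{Prop:Cyclic}
The minimal resolution of $S/I$ has an $A_\infty$-structure with the properties listed in Theorem~\ref{Thm:2}.
\end{proposition}

\begin{proof}
Take a PD resolution $D=F\oplus C\oplus\partial C$ as in Lemma~\ref{Lem:Hodge}. Then $F_0=D_0$ and $F_c=D_c$.
Let $\iota$ be the inclusion of $F$ and $p$ the orthogonal projection onto $F$.
Define $h$ by $h(\partial u)=-u$ for $u\in C$ and $h=0$ on $F\oplus C$. Then
\begin{equation}\label{Eq:Propagator}
\iota p-\id=\partial h+h\partial,\quad h^2=0,\quad h\iota=0,\quad ph=0,\quad\la hx,y\ra=(-1)^{|x|}\la x,hy\ra .
\end{equation}
For $x,y\in\partial C$ the last identity follows from $\Or\partial=0$. If $x$ or $y$ lies in $F\oplus C$, both sides vanish because $C\perp F\oplus C$.

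On $sD$ put $b(sx,sy)\coloneqq(-1)^{|x|}s(xy)$ and $H(sx)\coloneqq-s(hx)$.
To a planar rooted binary tree $\Theta$ attach a map $f_\Theta$ of degree zero: $f_\Theta=\iota$ for a single leaf, and $f_\Theta=Hb(f_{\Theta'}\otimes f_{\Theta''})$ if $\Theta$ has the branches $\Theta'$ and $\Theta''$.
The homotopy transfer theorem, which holds over any commutative ring \cite{Ma}, gives an $A_\infty$-structure on $F$ with
\[
b_r=\sum p\,b(f_{\Theta'}\otimes f_{\Theta''})\qquad(r\ge2).
\]
The sum runs over all pairs of trees with $r$ leaves in total.
In particular $m_2(x,y)=p(xy)$, which is graded commutative and induces the given pairing.
If $r\ge3$ and one input is $1$, then every summand contains a composite $h^2$, $h\iota$, or $ph$. So the structure is strictly unital.

Put $t(u,v,w)\coloneqq\omega(b(u,v),w)$. We have $t(sx,sy,sz)=(-1)^{|y|}\Or(xyz)$, so $t$ is cyclically invariant.
The last identity in \eqref{Eq:Propagator} gives
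\[
(-1)^{|x|}\la x,hy\ra=(-1)^{|x||y|}(-1)^{|y|}\la y,hx\ra ,
\]
and together with the cyclic invariance of $t$ this yields
\begin{equation}\label{Eq:Edge}
t\bigl(u_1,u_2,Hb(u_3,u_4)\bigr)=t\bigl(Hb(u_1,u_2),u_3,u_4\bigr).
\end{equation}
Consider a planar trivalent tree whose leaves carry $v_1,\dots,v_{r+1}\in sF$ in cyclic order.
Choose a vertex, and apply $t$ to the values of the three branches at this vertex, with the Koszul sign of the resulting rotation of the $v_i$.
The result does not depend on the choice of the first branch, by cyclic invariance of $t$. It does not depend on the vertex, by \eqref{Eq:Edge}.
Since $p$ is self-adjoint, $\omega(b_r(v_1,\dots,v_r),v_{r+1})$ is the sum of these values over all such trees. Hence it is cyclically invariant.
For $r=1$, cyclicity is the identity $\Or\partial=0$.

Finally, for $r\ge3$ we have $\la m_r(x_1,\dots,x_r),1\ra=\pm\la m_r(1,x_1,\dots,x_{r-1}),x_r\ra=0$. So $m_r$ has no component in $F_c$.
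\end{proof}

We turn to the global statements. The condition on $\eta$ below is the one that appears for $c=3$ in \cite{EPW1}.

\begin{proposition}\label{Prop:Even}
In the situation of Theorem~\ref{Thm:3}, a PD resolution with $D_c=L$ and class $\eta$ exists if and only if $\eta$ maps to zero in $\Hh^c(X,L)$.
\end{proposition}

\begin{proof}
If $D$ exists, then the image of $\eta$ is represented by the chain map $\OO_X\to D\to L[c]$, which is zero.

Conversely, choose $m_0\ge0$ such that $\Hh^q(X,L(m))=0$ for all $q>0$ and $m\ge m_0$.
Carry out Tate's construction using only sums of line bundles $\OO_X(-m)$ with $m\ge m_0$.
In the resulting resolution $A$, every $A_i$ with $i\ge1$ is again such a sum. Hence $\Ext^q(A_i,L)=0$ for $q>0$ and $i\geq1$.
It follows that every morphism $A/A_0\to L[c]$ in the derived category is represented by a chain map.
By assumption, $\eta\colon A\to L[c]$ vanishes on $A_0=\OO_X$, so it factors through $A/A_0$.
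Thus $\eta$ is represented by a map $\Or\colon A_c\to L$ with $\Or\partial=0$.

The local projective dimension of $\OO_Z$ is at most $c$. So $\Or$ is an orientation of the truncation of $A$ in degree $c$, and Proposition~\ref{Prop:Low} applies.
Neither the extension nor the quotient changes the class of $\Or$.
\end{proof}

For odd $c$ we need two preparations. The first shows that any pairing on a resolution comes from a product on a larger one.

\begin{lemma}\label{Lem:Prescribe}
Let $S$ be a noetherian ring, possibly graded, in which $2$ is invertible, and let $R=S/I$ satisfy $\Ext^i_S(R,S)=0$ for $i<c$.
Let $P$ be a finite projective resolution of $R$ with $P_0=S$, and let $g$ be a pairing on $P$.
Then there are an algebra resolution $A$, which contains $P$ as a subcomplex and degreewise direct summand, and a map $\Or\colon A_c\to L$ with $\Or\partial=0$, such that $g(x,y)=\Or(xy)$ for $x,y\in P$.
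\end{lemma}

\begin{proof}
Adjoin $P_1,P_2,\dotsc$ to $S$ with their given differentials, and then adjoin further generators to obtain a resolution.
Truncate it in a degree larger than $c$ and larger than twice the length of $P$. Call the result $A$.
As $2$ is invertible, multiplication identifies the graded symmetric square of $P=S\oplus P_{\ge1}$ with a subcomplex of $A$ that is a degreewise direct summand.

The inclusion $P\to A$ is a homotopy equivalence. So we can choose a cocycle $\Or$ whose restriction to $P$ is cohomologous to $g(1,-)$.
The complex $P^\sharp$ has no homology in positive degrees. Hence a chain map $P\to P^\sharp$ is determined up to homotopy by the class of the image of $1$.
Therefore
\[
g(x,y)-\Or(xy)=\lambda(\partial(x\otimes y))
\]
for some $\lambda\colon(P\otimes P)_{c-1}\to L$.
By averaging we may take $\lambda$ graded symmetric. It then extends to a map $\lambda'\colon A_{c-1}\to L$, and we replace $\Or$ by $\Or+\lambda'\partial$.
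\end{proof}

\begin{remark}
Lemma~\ref{Lem:Prescribe} and Proposition~\ref{Prop:Middle} settle the affine case for odd $c$ when $2$ is invertible.
A quotient $S/I$ has a PD resolution of length $c$ if and only if it has a projective resolution $P$ with $P_0=S$ and a perfect pairing.
\end{remark}

The second preparation is purely additive. The idea of keeping one half of the intermediate cohomology of $Z$ is Walter's \cite{Wa}.

\begin{lemma}\label{Lem:Half}
Let $Z\subset\PP^n$ be as in Theorem~\ref{Thm:4}, with $c$ odd, and suppose that \eqref{Eq:Parity} does not hold.
Let $S=\K[x_0,\dots,x_n]$, let $R$ be the homogeneous coordinate ring of $Z$, and put $L=S(-\ell-n-1)$.
Then there are a bounded complex $G$ of finitely generated graded free $S$-modules with a perfect pairing, and a morphism $\psi\colon R\to G$ in the derived category whose cone has homology of finite length.
\end{lemma}

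\begin{proof}
We work in the bounded derived category of finitely generated graded $S$-modules, with the duality $\sharp=\mathrm{R}\Hom_S(-,L[c])$.
Put $d\coloneqq n-c\ge1$ and $e\coloneqq-d/2$, and agree that homology in a non-integer degree is zero.
If $V$ has homology of finite length, then graded local duality gives
\begin{equation}\label{Eq:Matlis}
\Hh_i(V^\sharp[1])\simeq\Hh_{2e-i}(V)^*(-\ell),
\end{equation}
where $*$ denotes the graded $\K$-dual.

\emph{Step 1: the middle module.}
Since $c<n$ and $S$ has depth $n+1$, the degree zero part of $\Ext^c_S(R,L)$ equals $\Hh^0(Z,\omega_Z(-\ell))$.
A trivialization of $\omega_Z(-\ell)$ thus gives a morphism $R\to L[c]$.
Composing it with the product of $R$ gives a symmetric morphism $\varphi=\varphi^\sharp\colon R\to R^\sharp$, which is an isomorphism on $\PP^n$.
Its cone $T$ therefore has homology of finite length.

Put $M\coloneqq\Hh_e(R^\sharp)=\Hh_e(T)$.
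Dualizing the triangle of $\varphi$ gives a triangle $R\to R^\sharp\to T^\sharp[1]$.
By \eqref{Eq:Matlis} it induces an isomorphism $M\simeq M^*(-\ell)$. We view this as a perfect bilinear form $\beta$ that pairs $M_a$ with $M_{\ell-a}$.

If $d$ is odd, then $M=0$.
If $d$ is even, then $n$ is odd, and local duality gives $M_a\simeq\Hh^{d/2}(Z,\OO_Z(\ell-a))^*$.
If in addition $\ell$ is even, then Serre duality on $Z$ gives $\dim M_{\ell/2}\equiv\chi(\OO_Z(\ell/2))$ modulo~$2$.
So $\dim M_{\ell/2}$ is even in all cases.
Choose a subspace $\Lambda_0\subset M_{\ell/2}$ of half the dimension with $\beta(\Lambda_0,\Lambda_0)=0$.%
\footnote{Such a subspace exists for any perfect bilinear form $\beta$ in even dimension over $\K$. Define $\sigma$ by $\beta(v,w)=\beta(w,\sigma v)$. It suffices to find an eigenvector $v$ of $\sigma$ with $\beta(v,v)=0$: its left and right orthogonals agree, and we can pass to $v^\perp/v$. Any eigenvector with eigenvalue $\ne1$ will do. If $\sigma$ is unipotent, then either its fixed space has dimension $\ge2$ and contains such a $v$, or there is a fixed vector $v=\sigma w-w\neq0$, and then $\beta(v,v)=\beta(w,v)-\beta(w,\sigma v)=0$.}
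Then $\Lambda\coloneqq\Lambda_0\oplus M_{>\ell/2}$ is a submodule of $M$, and
\[
\{y\in M\mid\beta(y,\Lambda)=0\}=\Lambda .
\]

\emph{Step 2: truncation.}
Let $\pi\colon G\to R^\sharp$ be the truncation that is injective on homology, with image $\Hh_i(R^\sharp)$ for $i>e$, image $\Lambda$ for $i=e$, and image $0$ for $i<e$.
Its cone $U'$ has homology of finite length, concentrated in degrees $\le e<0$.
Hence $\varphi=\pi\psi$ for some $\psi\colon R\to G$.
The cone $U$ of $\psi$ has homology of finite length, concentrated in degrees $\ge e$.
Completing $(\id_R,\pi)$ to a morphism of triangles gives a map $U\to T$, which induces the inclusion $\Lambda\subset M$ on $\Hh_e$.

Now dualize. By \eqref{Eq:Matlis}, the cone $U'^\sharp[1]$ of $\pi^\sharp\colon R\to G^\sharp$ has homology only in degrees $\ge e$, and therefore so does $G^\sharp$.
In the triangle
\[
G^\sharp\xrightarrow{\ \psi^\sharp\ }R^\sharp\longrightarrow U^\sharp[1],
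\]
the last term has homology only in degrees $\le e$.
The second map factors through $T^\sharp[1]$, and on $\Hh_e$ it sends $y$ to $\beta(y,-)|_\Lambda$. Its kernel there is $\Lambda$.
So $\psi^\sharp$ is injective on homology and has the same image as $\pi$.

\emph{Step 3: the pairing.}
A morphism from a complex with homology in degrees $\ge e$ to one with homology in degrees $\le e$ is determined by its effect on $\Hh_e$.
Hence the composite $G\to R^\sharp\to U^\sharp[1]$ is zero, and there is $\theta\colon G\to G^\sharp$ with $\psi^\sharp\theta=\pi$.

Both $\theta\psi$ and $\pi^\sharp$ are lifts of $\varphi=\varphi^\sharp$ along $\psi^\sharp$.
They agree, because $U^\sharp$ has homology only in negative degrees and so $\Hom(R,U^\sharp)=0$.
Dualizing $\theta\psi=\pi^\sharp$ gives $\psi^\sharp\theta^\sharp=\pi$.
Thus $\theta'\coloneqq\frac12(\theta+\theta^\sharp)$ also satisfies $\psi^\sharp\theta'=\pi$, and by Step 2 it is an isomorphism.

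Finally, represent $G$ by a minimal complex of graded free modules and $\theta$ by a bilinear form on it.
The symmetrization of this form represents $\theta'$.
Its adjoint is a quasi-isomorphism of minimal complexes, so it is a perfect pairing.
\end{proof}

\begin{proposition}\label{Prop:Projective}
In the situation of Theorem~\ref{Thm:4}, the sheaf $\OO_Z$ has a PD resolution if and only if \eqref{Eq:Parity} does not hold.
\end{proposition}

\begin{proof}
Put $L\coloneqq\omega_{\PP^n}(-\ell)$, so that $\sExt^c(\OO_Z,L)\simeq\OO_Z$.

Suppose that $D$ is a PD resolution. Then $D_c|_Z\simeq L|_Z$, and since $\dim Z>0$, this forces $D_c\simeq L$.
If $c$ and $n$ are odd and $\ell=2m$, then $D_{c-i}(m)\simeq D_i(m)^\vee\otimes\omega_{\PP^n}$.
Serre duality gives $\chi(D_{c-i}(m))=-\chi(D_i(m))$. Hence
\[
\chi(\OO_Z(m))=2\sum_{i\le k}(-1)^i\chi(D_i(m)),
\]
and \eqref{Eq:Parity} does not hold.

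Conversely, suppose that \eqref{Eq:Parity} does not hold.
For even $c$ we apply Proposition~\ref{Prop:Even}, as $\Hh^c(\PP^n,L)=0$.
Let $c=2k+1$, and take $G$ and $\psi$ from Lemma~\ref{Lem:Half}.
Represent $\psi$ by a chain map $P\to G$ from a finite graded free resolution $P$ of $R$ with $P_0=S$.
Add to $P$ the split exact complex $\id\colon G_{k+1}\to G_{k+1}$ in degrees $k+1$ and $k$, and map it to $G$ by $(\id,\partial)$. We may thus assume that $\psi_{k+1}$ is surjective.

Apply Lemma~\ref{Lem:Prescribe} to the pullback to $P$ of the pairing on $G$, and pass to sheaves on $\PP^n$.
There $\psi$ and $P\to A$ are quasi-isomorphisms, and the pairing on $G$ is perfect. So $\Or$ is an orientation of $A$.

We check the hypothesis of Proposition~\ref{Prop:Middle}.
The cone of $\psi$ is a bounded acyclic complex of bundles. So its differential
\[
P_k\oplus G_{k+1}\to P_{k-1}\oplus G_k,\qquad(x,y)\mapsto(-\partial x,\psi x+\partial y),
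\]
has constant rank.
Locally every $y$ has the form $\psi u$, and $(0,y)$ has the same image as $(\partial u,0)$.
Hence $(\partial,\psi_k)\colon P_k\to P_{k-1}\oplus G_k$ has constant rank.
The map $\varphi_k^P$ is $\psi_k$ followed by $G_k\simeq G_k^\sharp\to P_k^\sharp$, and the latter map is an embedding because $\psi_{k+1}$ is surjective.
So $(\partial,\varphi_k^P)$ has constant rank, and Proposition~\ref{Prop:Middle} applies.
\end{proof}

\section{Counterexamples}

\begin{example}[An oriented resolution whose nondegenerate quotient is not a PD resolution]\label{Ex:Jump}
Let $S=\K[[x,y,z]]$, and let $B$ be the Koszul complex on $x,y,z$, so that $c=3$ and $k=1$.
Let $T$ be the complex $\id\colon B_1\to B_1$ in degrees $2$ and $1$, and let $\tau\colon B\to T$ have the components $x\partial$ and $x\id$.
The module $B[\tau]_1=B_1\oplus W_1$ has rank $6$.

At the closed point we have $\tau=0$, so $\hat\varphi_1$ has rank $3$.
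At the generic point, an element $a+w$ of the kernel satisfies $xa=0$ and $w(\partial B_2)=0$. Since $\partial B_2$ has rank $2$, the map $\hat\varphi_1$ has rank at least $5$ there.
So $\QQ(B[\tau])$ is not a complex of free modules with a perfect pairing.
Over a field, the nondegenerate quotient of a finite-dimensional oriented algebra always has a perfect pairing.
\end{example}

\begin{example}[An orientation class that no PD resolution realizes]
Let $Z$ be a rational point of $\PP^c$ with $c$ even, and let $L=\omega_{\PP^c}$.
The map $\Ext^c(\OO_Z,L)\to\Hh^c(\PP^c,L)$ is Serre dual to the restriction of constant functions, so it is injective.
By Theorem~\ref{Thm:3} there is no PD resolution with $D_c=L$, although the Koszul complex is one with $D_c=\OO(-c)$.
\end{example}

\begin{example}[A smooth subcanonical variety with no PD resolution]\label{Ex:Odd}
Let $Z$ be the Hilbert scheme of two points on a complex projective K3 surface.
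It is a smooth fourfold with $\omega_Z\simeq\OO_Z$ and $\chi(\OO_Z)=3$, and it embeds in $\PP^n$ for every $n\ge9$.
For odd $n$, condition \eqref{Eq:Parity} holds with $\ell=0$, although $\Hh^c(\PP^n,L)=0$.
So the exception in Theorem~\ref{Thm:4} occurs in every odd codimension $c\ge5$, and Theorem~\ref{Thm:3} does not extend to these codimensions.
For examples with $c=3$ see \cite{EPW2}.
\end{example}

\end{document}
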